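# Infinitesimal Deformations of the Cusps of Baily–Borel Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which points of a Baily–Borel compactification are rigid singularities, for neat groups and boundary of codimension at least three. In particular, for $g\ge4$ the Satake compactification of level $n$ has only rigid singularities if and only if $n\le2$.

**Contents**

1. Introduction
2. $T^1$ and the boundary (in general)
3. $T^1$ along a boundary stratum
4. Fourier expansions of cohomology classes
5. Classes supported on a stratum
6. Proof of the $T^1$-formula
7. Siegel and Hilbert–Siegel modular varieties

## 1 Introduction

**(1.1)** An arithmetic quotient $X=\Gamma\backslash D$ of a Hermitian symmetric domain has a canonical normal compactification $X^*$ [BB], which is usually singular along the boundary. Freitag and Kiehl [FK] proved that the cusps of Hilbert modular varieties of dimension at least three are rigid. This raises the problem of deciding which cusps are rigid for the other arithmetic groups.

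The known results concern isolated cusps. Behnke [Be] and Nakamura [Na] computed $T^1$ in dimension two. Ogata [Og] and Tsuchihashi [Ts] studied isolated cusps of higher dimension and found non-rigid ones of dimension three. For groups of $\mathbb Q$-rank at least two, the singular locus has several strata, and to our knowledge the problem has remained open even for Satake's compactification of the moduli space of abelian varieties. The global rigidity theorems for $X$ (cf. [Fa], [Pe]) do not answer it, because local deformations need not globalize.

**(1.2)** We solve this problem for all groups whose boundary has codimension at least three. There are exactly two sources of deformations. One is the moduli of the abelian varieties attached to a cusp with simplicial cone. The other is the parabolic cohomology of the hyperbolic lattice attached to a cusp with Lorentz cone. The precise statement is given in §3.

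In §7 we deduce that the theorem of Freitag and Kiehl holds for Hilbert–Siegel varieties of every genus. Over $\mathbb Q$ it fails: the Satake compactification has local deformations coming from elliptic cusp forms of weight four.

The proof treats one character of the boundary torus at a time. The vanishing in §4 uses a device from toric geometry, which identifies each homogeneous piece with the cohomology of a contractible subset of the cone; see [KKMS] and, for deformation spaces, [Al, (6.1)]. The use of Fourier–Jacobi expansions and Kostant's theorem for coherent cohomology at the boundary follows [HZ] and [La1]. The main new step is §5, which singles out the classes supported on a single stratum.

## 2 $T^1$ and the boundary (in general)

This section collects the known facts we need and fixes the notation.

**(2.1)** For a reduced variety $Z$, the sheaf of infinitesimal deformations is $\mathcal T^1_Z=\mathcal Ext^1(\Omega^1_Z,\mathcal O_Z)$. A point $z$ is called *rigid* if $\mathcal T^1_{Z,z}=0$.

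Let $Z$ be normal, and let $\iota:Z^\circ\hookrightarrow Z$ be a smooth open subset whose complement has codimension at least two. Schlessinger's description [Sch] reads
$$\mathcal T^1_{Z,z}=\{\xi\in (R^1\iota_*\Theta)_z\ \mid\ \xi(f)=0\text{ in }(R^1\iota_*\mathcal O)_z\text{ for all } f\in\mathcal O_{Z,z}\}.$$
Indeed, embed $Z$ locally into $\mathbb C^e$, with normal sheaf $\mathcal N$. Then $\mathcal T^1$ is the cokernel of $\mathcal O^e\to\mathcal N$, and both sheaves are reflexive. Now apply $\iota_*$ to the sequence $0\to\Theta\to\mathcal O^e\to\mathcal N\to0$ on $Z^\circ$.

**(2.2)** Let $G$ be a simply connected, almost $\mathbb Q$-simple, $\mathbb Q$-isotropic group whose symmetric space $D$ is Hermitian. It arises by restriction of scalars from an absolutely almost simple group over a totally real field $k$. Put $d=[k:\mathbb Q]$, so that $D=D_1\times\dots\times D_d$ with irreducible factors. Let $\Gamma\subset G(\mathbb Q)$ be a neat arithmetic group, and let $\iota:X\hookrightarrow X^*$ be the Baily–Borel compactification of $X=\Gamma\backslash D$.

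*We always assume that $X^*\setminus X$ has codimension at least three.* This excludes only modular curves, Hilbert and Picard modular surfaces, and Siegel threefolds.

Let $\pi:Y\to X^*$ be a smooth projective toroidal compactification with simple normal crossing boundary. From now on, $\Theta$ denotes the sheaf of logarithmic vector fields on $Y$. It is the canonical extension of $\Theta_X$ [Mum].

Lan's higher Koecher principle [La2, §4.2] concerns the canonical extension $\mathcal E$ of an automorphic vector bundle. It says that $R^i\pi_*\mathcal E\to R^i\iota_*(\mathcal E|_X)$ is an isomorphism for $i<\operatorname{codim}(X^*\setminus X)-1$. Hence
$$\mathcal T^1_{X^*,x}=\{\xi\in(R^1\pi_*\Theta)_x\ \mid\ \xi(f)=0\text{ in }(R^1\pi_*\mathcal O)_x\text{ for all }f\in\mathcal O_{X^*,x}\}.\tag{$*$}$$
Since $\pi$ is proper, this formula also holds in the analytic category, in which we will work.

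**(2.3)** Let $F=F_1\times\dots\times F_d$ be a proper rational boundary component, and let $X_F\subset X^*$ be its stratum. The following facts can be found in [AMRT, Ch. III] and [Pi, Ch. 4].

* Let $W$ be the unipotent radical of the normalizer of $F$ in $G(\mathbb R)$, and let $U$ be its centre. We fix a Levi subgroup defined over $\mathbb Q$. It yields a splitting $\operatorname{Lie}W=V\oplus U$. We have $U=\bigoplus U_i$ and $V=\bigoplus V_i$, and the dimensions of $U_i$ and $V_i$ do not depend on $i$.

* The identity component of the Levi group is a product of commuting groups $G_h$ and $G_\ell$. The group $G_h$ acts trivially on $U$ and transitively on $F$. The group $G_\ell$ acts trivially on $F$, with compact kernel on $U$, and transitively on an open self-dual cone $C=C_1\times\dots\times C_d\subset U$.

* The cones $C_i$ are irreducible. If $\dim U_i>1$, then $G_\ell$ has a non-compact, almost simple factor $G_{\ell,i}$ isogenous to the derived group of $\operatorname{Aut}(C_i)^0$. The group $k^*$ maps to the centre of the Levi group, and $\varepsilon\in k^*$ acts on $V_i$ by $\varepsilon_i^{a}$ and on $U_i$ by $\varepsilon_i^{2a}$. Here $a\neq0$ is fixed, and the $\varepsilon_i$ are the conjugates of $\varepsilon$.

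* Let $D(F)=U_{\mathbb C}\cdot D$, an open subset of the compact dual. The projection $D(F)\to F$ has a Levi-equivariant section $o$. Each point of $D(F)$ is uniquely of the form $\exp(z)\exp(v)\,o(\tau)$ with $z\in U_{\mathbb C}$, $v\in V$, $\tau\in F$. The map $\Phi=\operatorname{Im}z$ is equivariant for the normalizer of $F$, and $D=\Phi^{-1}(C)$.

* Each $\tau\in F$ defines a bigrading $\mathfrak g_{\mathbb C}=\bigoplus_{|p|,|q|\le1}\mathfrak g^{p,q}$. The tangent space at $o(\tau)$ is
$$\mathfrak p=\mathfrak g^{-1,-1}\oplus\mathfrak g^{-1,0}\oplus\mathfrak g^{-1,1}=U_{\mathbb C}\oplus V^+\oplus T_\tau F .$$
We have $V_{\mathbb C}=V^+\oplus\mathfrak n$, where $\mathfrak n=\mathfrak g^{0,-1}$ is the conjugate of $V^+$. For a suitable fixed sign, $h(v)=\pm i[v,\bar v]$ lies in $\overline C\setminus\{0\}$ for all non-zero $v\in V^+$.

* Let $\Gamma_F\subset\Gamma$ be the pointwise stabilizer of $F$. Put $N=\Gamma\cap U$ and $\Delta=\Gamma_F/N$. There is an exact sequence
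$$1\to L\to\Delta\to\Lambda\to1,$$
where $L\subset V$ is a lattice and $\Lambda\subset\operatorname{Aut}(C)$ is a neat arithmetic group.

We fix a subgroup $L'\rtimes\Lambda'\subset\Delta$ of finite index with $\exp(L')\subset\Gamma$ and $\Lambda'\subset\Gamma\cap G_\ell$. Then $\Lambda'$ is a lattice in $\{g\in G_\ell\mid\det(g|_U)=1\}$.

**(2.4)** Let $B\subset F$ be a small ball, which we also regard as an open subset of $X_F$. Let $\mathbb V$ be its preimage in $D(F)/U_{\mathbb C}$. This is a complex vector bundle over $B$, and $\mathbb V/L\to B$ is a family of abelian varieties. The preimage of $B$ in $D(F)/N$ is a principal bundle over $\mathbb V$ for the torus $T=U_{\mathbb C}/N$. We trivialize it.

The compactification $Y$ provides a $\Lambda$-invariant fan $\Sigma$ with finitely many orbits of cones. Its support $C^*$ is the union of $C$ and its rational boundary components. The set $C^*$ is convex, the fan is locally finite in $C$, and every rational polyhedral cone in $C^*$ is covered by finitely many cones of $\Sigma$.

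Let $Z\subset T_\Sigma$ be the union of the torus orbits belonging to cones that meet $C$. Its irreducible components are complete. The group $\Delta$ acts freely and properly discontinuously on a neighbourhood of $\mathbb V\times Z$ in $\mathbb V\times T_\Sigma$. The quotient is a neighbourhood of $\pi^{-1}(B)=(\mathbb V\times Z)/\Delta$ in $Y$. (Cf. [AMRT, Ch. II, III] and [Pi, Ch. 6].)

Finally, let $M$ be the lattice dual to $N$, and put
$$S=\{\ell\in M\mid \ell\ge0\text{ on }C\}.$$
The stabilizers of $\ell\in M$ are denoted by $\Delta_\ell$, $\Lambda_\ell$, and $\Lambda'_\ell$.

## 3 $T^1$ along a boundary stratum

**(3.1)** The cone $C$ is *simplicial* if $\dim U_i=1$. We call it a *Lorentz cone* if it is a light cone of dimension at least three. In that case $d=1$, and $\Lambda$ is a lattice in $SO(1,\dim U-1)$. Its parabolic cohomology is
$$H^1_{\rm par}(\Lambda,U_{\mathbb C})=\operatorname{Ker}\Big(H^1(\Lambda,U_{\mathbb C})\to\prod_{m\in S\setminus0}H^1(\Lambda_m,U_{\mathbb C})\Big).$$
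The non-trivial groups $\Lambda_m$ occurring here are the stabilizers of the cusps of $\Lambda$.

Let $\mathcal T^1_F$ be the sheaf on $X_F$ whose stalk at $x$ consists of the elements of $\mathcal T^1_{X^*,x}$ supported on $X_F$.

**Theorem:** *The sheaf $\mathcal T^1_F$ is annihilated by the ideal of $X_F$, and it is locally free on $X_F$. Its rank $t(F)$ is as follows.*

1. *If $C$ is simplicial and $\nu=\dim V_i^+$, then $t(F)=\sum_{i=1}^d\Big(\binom{\nu+1}2-\dim F_i\Big)$.*
2. *If $C$ is a Lorentz cone, then $\mathcal T^1_F|_B= H^1_{\rm par}(\Lambda,U_{\mathbb C})\otimes\mathcal O_B$, so $t(F)=\dim H^1_{\rm par}(\Lambda,U_{\mathbb C})$.*
3. *In all other cases, $t(F)=0$.*

The proof occupies §§4–6.

**(3.2) Corollary:** *A point $x\in X^*$ is rigid if and only if $t(F)=0$ for every boundary stratum $X_F$ whose closure contains $x$.*

**Proof:** The support of $\mathcal T^1$ is closed, so it contains the closure of each stratum with $t(F)\ne0$.

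Conversely, suppose that $x$ is not rigid. Choose a neighbourhood of $x$ that meets only strata having $x$ in their closure. Let $y$ be a non-rigid point in this neighbourhood whose stratum $X_F$ has maximal dimension. All other strata near $y$ have larger dimension, so near $y$ the support of $\mathcal T^1$ lies in $X_F$. Hence $\mathcal T^1_{F,y}=\mathcal T^1_{X^*,y}\neq0$. $\square$

**Remark:** The theorem gives all associated subvarieties of $\mathcal T^1$, and it gives the whole stalk at the general point of each component of the support. We do not determine the full module structure at the more special points.

**(3.3)** If $C$ is simplicial, then $F_i$ is a maximal proper boundary component of $D_i$. The summands in case (1) can therefore be read off from Cartan's list:

| $D_i$ | $\nu$ | $\dim F_i$ | $\binom{\nu+1}2-\dim F_i$ |
|---|---|---|---|
| $\mathrm I_{p,q}$ | $p+q-2$ | $(p-1)(q-1)$ | $\binom p2+\binom q2$ |
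| $\mathrm{II}_n$ | $2n-4$ | $\binom{n-2}2$ | $3\binom{n-1}2$ |
| $\mathrm{III}_g$ | $g-1$ | $\binom g2$ | $0$ |
| $\mathrm{IV}_n$, $n\geq3$ | $n-2$ | $1$ | $\binom{n-1}2-1$ |
| $E_6$ | $10$ | $5$ | $50$ |
| $E_7$ | $16$ | $10$ | $126$ |

Thus a cusp with simplicial cone has $t(F)=0$ exactly when the $D_i$ are Siegel half spaces. For $k\ne\mathbb Q$ there are no Lorentz cones, and we obtain:

**Corollary:** *Let $k\neq\mathbb Q$. Then $X^*$ has a non-rigid point if and only if some cusp has a simplicial cone and $D$ is not a product of Siegel half spaces.*

## 4 Fourier expansions of cohomology classes

**(4.1)** For $y\in C^*$, define
$$\psi(y)=\min\{\ell(y)\mid\ell\in S\setminus0\}.$$
On each $\sigma\in\Sigma$ this is a minimum of finitely many linear forms, because $S\setminus0$ generates a finitely generated ideal of $\mathbb C[\sigma^\vee\cap M]$. The function $\psi$ is concave, $\Lambda$-invariant, and positive on $C$. It vanishes on $C^*\setminus C$, since each proper rational boundary component of $C$ is killed by some $\ell\in S\setminus0$.

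For $j\ge0$, let $\mathcal I_j\subset\mathcal O_{T_\Sigma}$ be the ideal which, on the chart of $\sigma$, is spanned by the characters $\ell$ with $\ell\ge j\psi$ on $\sigma$. Then $\mathcal I_0=\mathcal O$, and for $j\geq1$ the ideal $\mathcal I_j$ defines a subscheme $Z_j$ with support $Z$.

By Gordan's lemma, the algebra $\bigoplus_j\mathcal I_j$ is finitely generated on each chart. Hence the spaces
$$Y_j=(\mathbb V\times Z_j)/\Delta$$
are cofinal among the infinitesimal neighbourhoods of $\pi^{-1}(B)$. The $\Lambda$-stable sets
$$S_j=\{\ell\in S\mid\ell(y)<j\psi(y)\text{ for some }y\in C\}$$
exhaust $S$, and $S_1=\{0\}$.

Let $\mathcal E$ be one of the sheaves $\mathcal O$ or $\Theta$. We denote by $E_\ell$ the space of its sections of $T$-weight $\ell$ on $\mathbb V\times T$, written $O_\ell$ and $\Theta_\ell$ in the two cases. These are the global sections of a vector bundle $\mathcal E_\ell=\mathcal E_0\otimes\mathcal L_\ell$ on $\mathbb V$, where $\mathcal L_\ell$ is the line bundle of functions of weight $\ell$. On $\mathbb V\times T_\Sigma$, the sheaf $\mathcal E$ is the pull back of $\mathcal E_0$.

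**(4.2) Lemma:** *We have $H^0(\mathbb V\times Z_j,\mathcal E)=\prod_{\ell\in S_j}E_\ell$, and $H^i(\mathbb V\times Z_j,\mathcal E)=0$ for $i>0$.*

**Proof:** The bundle $\mathcal E_0$ is trivial, so we may assume $\mathcal E=\mathcal O$.

*Step 1.* We first work algebraically. Let $J\subset\Sigma$ be a finite subfan, with toric variety $T_J$. For $j\geq 0$ and $\ell\in M$, put
$$\Omega=\{y\in C^*\mid\ell(y)<j\psi(y)\}.$$
This set is convex, because $\psi$ is concave.

The character $\ell$ is a section of $\mathcal I_j$ on the chart of $\sigma$ if and only if $\sigma\cap\Omega=\emptyset$. So the weight $\ell$ part of the Čech complex of $\mathcal I_j$ is the cochain complex of a full simplex relative to the nerve of the convex sets $\sigma\cap\Omega$, $\sigma\in J$. It follows that
$$H^i(T_J,\mathcal I_j)_\ell=\tilde H^{i-1}(|J|\cap\Omega,\mathbb C).$$

Choose a finite subfan $J'\supset J$ whose support contains $\operatorname{conv}|J|$. The inclusion $|J|\cap\Omega\subset|J'|\cap\Omega$ factors through the convex set $\operatorname{conv}|J|\cap\Omega$. Since $J'$ does not depend on $\ell$, the whole restriction map
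$$H^i(T_{J'},\mathcal I_j)\to H^i(T_J,\mathcal I_j)$$
is zero for $i>0$.

*Step 2.* Apply Step 1 to $\mathcal I_0$ and to $\mathcal I_j$. As $J$ grows, the inverse system $H^i(Z_j\cap T_J,\mathcal O)$ is pro-zero for $i>0$. For $i=0$ it is pro-isomorphic to the system
$$H^0(T_J,\mathcal O)/H^0(T_J,\mathcal I_j).$$
This quotient has a basis consisting of those $\ell$ that are non-negative on $|J|$ and satisfy $\ell(y)<j\psi(y)$ for some $y\in |J|$.

Since $\psi$ is piecewise linear and vanishes outside $C$, the last condition can be tested on finitely many points $y\in C$. If $|J'|$ is a neighbourhood of these points, then only finitely many such $\ell$ are non-negative on $|J'|$. After enlarging $J'$, only elements of $S$ remain. So for $i=0$ the system is pro-isomorphic to a surjective system $\mathbb C^{S_{j,J}}$, with finite sets $S_{j,J}$ exhausting $S_j$.

*Step 3.* The scheme-theoretic closure of $Z_j\cap T_J$ in $Z_j$ is complete, and it lies in $Z_j\cap T_{J'}$ for large $J'$. Hence we may replace the open sets by their closures without changing the pro-systems. This holds both algebraically and analytically.

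By GAGA and the Künneth formula for these closures, the result of Step 2, tensored with $\mathcal O(\mathbb V)$, holds for the analytic open sets $\mathbb V\times(Z_j\cap T_J)$. They exhaust $\mathbb V\times Z_j$, and all the systems satisfy the Mittag-Leffler condition. Passing to the limit proves the lemma. $\square$

**(4.3)** The Cartan–Leray spectral sequence and Shapiro's lemma now give
$$H^i(Y_j,\mathcal E)=H^i\Big(\Delta,\prod_{\ell\in S_j}E_\ell\Big)=\prod_{\ell\in S_j/\Lambda}H^i(\Delta_\ell,E_\ell).$$

Let $\xi$ be a section of $R^i\pi_*\mathcal E$ in a neighbourhood of $B$. Since $B$ is Stein and $Y_j\to B$ is proper, $\xi$ induces compatible classes in the groups $H^i(Y_j,\mathcal E)$. Thus it has *Fourier coefficients*
$$\xi_\ell\in H^i(\Delta_\ell,E_\ell),\qquad\ell\in S.$$
For a function $f$ these are the usual Fourier–Jacobi coefficients, and $f_0\in O_0^\Delta=\mathcal O(B)$ is the restriction of $f$ to $B$. We will use two properties.

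(i) *If all $\xi_\ell$ vanish, then $\xi=0$ near $B$.* Indeed, $\xi$ then vanishes on every infinitesimal neighbourhood of each fibre over $B$, and Grauert's theorem on formal functions applies.

(ii) *Each class in $H^1(\Delta,E_0)$ is the coefficient $\xi_0$ of a section $\xi$ whose other coefficients vanish.* Indeed, the elements of $E_0$ are sections of $\mathcal E$ on all of $\mathbb V\times T_\Sigma$, so a group cocycle defines a cohomology class on the quotient. We call these sections *constant*.

**(4.4)** Let $\ell\in S$ and $\theta\in O_\ell^{\Delta_\ell}$. Then the Poincaré series
$$f=\sum_{\gamma\in\Delta/\Delta_\ell}\gamma\theta$$
defines a holomorphic function near $B$ with $f_\ell=\theta$. If $\ell\ne0$, then $f$ vanishes on $B$.

To check convergence, note that $|\theta|\,e^{2\pi\ell(\Phi)}$ is a continuous function on $\mathbb V/L$, which is proper over $B$. Locally over $B$, the series is therefore dominated by a multiple of $\sum_{b\in S}e^{-2\pi b(\Phi)}$. This converges locally uniformly where $\Phi\in C$. The sum is $\Gamma_F$-invariant, and it extends across the boundary because $X^*$ is normal.

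## 5 Classes supported on a stratum

**(5.1)** Fix $m\in S$, and let
$$S(m)=\{b\in S\mid pm-b\in S\text{ for some }p\in\mathbb N\}$$
be the face of $S$ that it generates. For fixed $p$ there are only finitely many such $b$. So the $\Lambda_m$-orbits in $S(m)$ are finite, and by neatness $\Lambda_m$ fixes $S(m)$ pointwise.

Let $V_m\subset V$ be the radical of the alternating form $m([\ ,\ ])$. It is a rational subspace, stable under $G_h$. Its complexification is $V_m^+\oplus\mathfrak n_m$, where $V_m^+$ is the null space of the semi-positive Hermitian form $m\circ h$. Put $\mathbb V_m=\mathbb V/V_m$, which is again a complex vector bundle over $B$.

On $V/V_m$, the group $\Lambda'_m$ preserves a lattice and a definite form. By neatness it acts trivially. Hence
$$K_m=(L'\cap V_m)\rtimes\Lambda'_m$$
is normal in $L'\rtimes\Lambda'_m$ and acts trivially on $\mathbb V_m$. The quotient $\mathcal A_m=\mathbb V_m/L'$ is a family of abelian varieties over $B$.

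For $b\in S(m)$, the bundle $\mathcal L_b$ descends $K_m$-equivariantly to a line bundle $\bar{\mathcal L}_b$ on $\mathbb V_m$. To see this, let $U_m\subset U$ be the common kernel of $S(m)$. It contains $[V_m,V]$, so
$$W_m=\exp(V_m\oplus U_{m,\mathbb C})$$
is a normal subgroup of $W\cdot U_{\mathbb C}$. The tangent space of its orbit at $o(\tau)$ is the complex subspace $U_{m,\mathbb C}\oplus V_m^+$. By normality, all its orbits are complex submanifolds. Dividing by $W_m$ therefore gives a holomorphic principal $(U/U_m)_{\mathbb C}$-bundle over $\mathbb V_m$, on which $K_m$ acts trivially. The $\bar{\mathcal L}_b$ are the associated line bundles.

The bundle $\bar{\mathcal L}_m$ is ample on the fibres of $\mathcal A_m\to B$, since its Riemann form is $m\circ h$.

Finally, if $m$ lies in the interior of the dual cone, then $S(m)=S$ and $V_m=0$. In this case $K_m$ is trivial.

**(5.2)** Consider the family of complex tori $q:\mathbb V/(L'\cap V_m)\to\mathbb V_m$, and put $\mathcal H^i=R^iq_*\mathcal E_0$. Let $\mathfrak e=\mathbb C$ if $\mathcal E=\mathcal O$, and $\mathfrak e=\mathfrak p$ if $\mathcal E=\Theta$.

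**Lemma:**

1. *$\mathcal H^i$ is locally free. Its fibre at the image of $o(\tau)$ is the Lie algebra cohomology $H^i(\mathfrak n_m,\mathfrak e)$.*
2. *The sheaves $H^0(\Lambda'_m,\mathcal H^0)$ and $H^1(\Lambda'_m,\mathcal H^0)$ are locally free and invariant under translation by $V$.*

**Proof:** All these objects are defined over the whole of $F$. There, the group $Q=G_hW$ acts on $\mathcal E_0$ and permutes the $V_m$-orbits in $\mathbb V$ transitively.

(1) The bundle $\mathcal E_0$ has a $V$-invariant filtration whose quotients are pulled back from $B$. For $\Theta$, their fibres are $U_{\mathbb C}$, $V^+$, and $T_\tau F$. The Dolbeault cohomology of a trivial bundle on a torus is computed by invariant forms. Hence the cohomology of $\mathcal E_0$ on a fibre of $q$ is computed by the $V_m$-invariant forms.

These invariant complexes do not depend on the lattice, and $Q$ permutes them. So the dimension of the cohomology is constant, and Grauert's theorem applies. At $o(\tau)$, the invariant complex is the standard complex $\bigwedge^\bullet\mathfrak n_m^*\otimes\mathfrak e$.

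(2) The sheaf $\mathcal H^0$ consists of the $V_m$-invariant sections of $\mathcal E_0$, so $Q$ acts on it. The commutators of $Q$ with $\Lambda'_m$ lie in $\exp(V_m)U$, which acts trivially on $\mathcal H^0$. The group $\Lambda'_m$ is arithmetic, hence finitely presented. Thus both sheaves are coherent and equivariant under the transitive group $Q$. $\square$

**(5.3) Lemma:** *Let $m\in S\setminus0$.*

1. *If $a,b\in S(m)$ and $0\neq\theta\in O_a^{K_m}$, then multiplication by $\theta$ is an injective map $H^1(K_m,E_b)\to H^1(K_m,E_{a+b})$.*
2. *The restriction $H^1(\Delta_m,E_m)\to H^1(K_m,E_m)$ is injective.*
3. *$O_{pm}^{\Delta_m}\ne0$ for some $p\ge1$.*

**Proof:** (1) Since $\mathbb V$ and $\mathbb V_m$ are Stein, we have
$$H^i(L'\cap V_m,E_b)=\Gamma(\mathbb V_m,\mathcal H^i\otimes\bar{\mathcal L}_b).$$
The inflation–restriction sequence becomes
$$0\to\Gamma\big(H^1(\Lambda'_m,\mathcal H^0)\otimes\bar{\mathcal L}_b\big)\to H^1(K_m,E_b)\to\Gamma\big(\mathcal H^1\otimes\bar{\mathcal L}_b\big).$$
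By (5.2), the outer terms consist of sections of vector bundles on the connected manifold $\mathbb V_m$. Multiplication by the non-zero section $\theta$ of $\bar{\mathcal L}_a$ is injective on both of them, hence also on the middle term.

(2) Restriction to the finite index subgroup $L'\rtimes\Lambda'_m$ is injective. The kernel of the further restriction to $K_m$ is
$$H^1\big(\mathcal A_m,\ H^0(\Lambda'_m,\mathcal H^0)\otimes\bar{\mathcal L}_m\big).$$
A translation invariant bundle on an abelian variety is an iterated extension of algebraically trivial line bundles [Muk]. Its product with an ample line bundle therefore has no higher cohomology. Since $B$ is Stein, the kernel vanishes.

(3) Take a non-zero section of $\bar{\mathcal L}_m$ on $\mathcal A_m$, and multiply its finitely many translates under $\Delta_m$. $\square$

**(5.4)** Let $I\subset\mathcal O_{X^*}$ be the ideal of $X_F$ near $B$.

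**Proposition:** *For a section $\xi$ of $R^1\pi_*\mathcal E$ near $B$, the following are equivalent.*

* (a) *$I^p\xi=0$ for some $p$.*
* (b) *$\xi$ is constant, and $\xi_0|_{K_m}=0$ for all $m\in S\setminus0$.*
* (c) *$I\xi=0$.*

**Proof:** Fix $m\in S\setminus0$. If a sum of two elements of $S$ lies in $S(m)$, then so do both summands. Moreover, $K_m$ fixes $S(m)$ pointwise. For a function $f$ and $\ell\in S(m)$, multiplication of cocycles therefore gives the finite sum
$$(f\xi)_\ell|_{K_m}=\sum_{a+b=\ell}f_a\cdot\xi_b|_{K_m}.$$

(a)⇒(b). By (5.3)(3) and (4.4), there is an $f\in I$ having a non-zero coefficient in $S(m)$. Order $S$ by the values at a generic point of $C$. This is a well-ordering compatible with addition.

By (5.3)(1), the lowest non-zero term of $f$ in $S(m)$ does not annihilate any non-zero element of $H^1(K_m,E_b)$. Comparing lowest terms, we see that multiplication by $f$ is injective on
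$$\prod_{b\in S(m)}H^1(K_m,E_b).$$
Since $f^p\xi=0$, we obtain $\xi_b|_{K_m}=0$ for all $b\in S(m)$. For $b=0$ this is the condition in (b). For $b=m$ it implies $\xi_m=0$, by (5.3)(2). As $m$ was arbitrary, $\xi$ is constant by (4.3).

(b)⇒(c). Let $f\in I$, shrinking $B$ if necessary. Then $(f\xi)_0=f_0\xi_0=0$. For $m\ne0$ we have $(f\xi)_m|_{K_m}=f_m\cdot\xi_0|_{K_m}=0$. Hence $(f\xi)_m=0$ by (5.3)(2), and $f\xi=0$ by (4.3)(i).

The implication (c)⇒(a) is trivial. $\square$

## 6 Proof of the $T^1$-formula

**(6.1)** Let $\xi$ be a germ of $R^1\pi_*\Theta$ supported on $X_F$. By coherence it is killed by a power of $I$, so (5.4) applies after shrinking $B$.

For every function $f$, the germ $\xi(f)$ of $R^1\pi_*\mathcal O$ is supported on $X_F$, too. By (5.4) it is determined by its coefficient of weight $0$, which is $\xi_0(f_0)$. Together with $(*)$, this shows that $I$ annihilates $\mathcal T^1_F$. It also identifies the germs of $\mathcal T^1_F$ with the germs of classes $\xi_0\in H^1(\Delta,\Theta_0)$ such that

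* (A) $\xi_0|_{K_m}=0$ for all $m\in S\setminus0$, and
* (B) $\xi_0(f)=0$ in $H^1(\Delta,O_0)$ for all $f\in\mathcal O(B)$.

The proof of (5.2)(1), with $m=0$, shows that $H^i(L,\Theta_0)$ is the space of sections of a vector bundle on $B$ with fibres $H^i(\mathfrak n,\mathfrak p)$. The group $\Lambda$ acts on these fibres through the Levi group.

We can compute them by Kostant's theorem [Ko]. The algebra $\mathfrak k=\bigoplus_q\mathfrak g^{0,q}$ is reductive, and $\mathfrak g^{0,0}\oplus\mathfrak n$ is a parabolic subalgebra of it. Choose a Borel subalgebra of $\mathfrak k$ inside this parabolic. The module $\mathfrak p$ is a sum of irreducible $\mathfrak k$-modules $\mathfrak p_1,\dots,\mathfrak p_d$, with highest weights $\lambda_i$. Kostant's theorem says:

* $H^0(\mathfrak n,\mathfrak p_i)$ is the irreducible $\mathfrak g^{0,0}$-module of highest weight $\lambda_i$.
* $H^1(\mathfrak n,\mathfrak p_i)$ is the sum of the irreducible $\mathfrak g^{0,0}$-modules of highest weights
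$$\lambda_i-(\langle\lambda_i,\alpha^\vee\rangle+1)\,\alpha,$$
where $\alpha$ runs through the simple roots of $\mathfrak k$ lying in $\mathfrak n$.

Since $\mathfrak n$ kills $U_{i,\mathbb C}$, the first statement gives $H^0(\mathfrak n,\mathfrak p)=U_{\mathbb C}$.

We also note that $H^i(\Lambda,U_{\mathbb C})=0$ for all $i$ if $d\ge2$. Indeed, a suitable unit of $k$ defines a central element of $\Lambda$ which does not have the eigenvalue $1$ on $U$.

**(6.2)** *Assume that $C$ is not simplicial.* We claim that $H^1(\mathfrak n,\mathfrak p)^\Lambda=0$.

The complexified Lie algebra of $G_{\ell,i}$ is a semisimple ideal of $\mathfrak g^{0,0}$. It acts non-trivially on $U_i$, so $\lambda_i$ is non-zero on it. Both $\lambda_i$ and $-\alpha$ are dominant for $\mathfrak g^{0,0}$. Hence every highest weight of $H^1(\mathfrak n,\mathfrak p_i)$ is non-zero on this ideal, and $H^1(\mathfrak n,\mathfrak p_i)$ has no $G_{\ell,i}$-invariants. By Borel's density theorem, it has no $\Lambda$-invariants either. This proves the claim.

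The inflation–restriction sequence now gives
$$H^1(\Delta,\Theta_0)=H^1(\Lambda,U_{\mathbb C})\otimes\mathcal O(B).$$
Condition (B) is automatic, since the vector fields in $U_{\mathbb C}$ kill $\mathcal O(B)$.

If $d\ge2$, this group vanishes by (6.1). Suppose that $d=1$ and that $C$ is not a Lorentz cone. Then $C$ has rank at least three, and $\Lambda$ is a lattice in a simple Lie group of real rank at least two. For such lattices, $H^1$ vanishes in every finite-dimensional representation (Margulis [Ma, Ch. IX]). This proves part (3) of the theorem.

**(6.3)** *Let $C$ be a Lorentz cone.* It remains to evaluate condition (A) for those $m\ne0$ that lie on the boundary of the dual cone.

**Lemma:** *For such $m$ we have $H^0(\mathfrak n_m,\mathfrak p)=U_{\mathbb C}$.*

**Proof:** Let $R\subset G_\ell$ be the unipotent radical of the stabilizer of $m$. Its fixed vectors in $U$ form the isotropic line killed by $m$. If $v\in V^+$ is fixed by $R$, then so is $h(v)$. Hence $m(h(v))=0$, which means $\bar v\in\mathfrak n_m$. In particular, $\mathfrak n^R\subset\mathfrak n_m$.

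The space $H^0(\mathfrak n_m,\mathfrak p)$ is graded and $R$-stable, and it contains $U_{\mathbb C}$. If it were larger, it would contain a non-zero $R$-fixed vector in $V^+$ or in $T_\tau F$.

For such a vector $v\in V^+$ we would get $[\bar v,v]=0$. This contradicts $h(v)\ne0$.

A vector in $T_\tau F$ is fixed by $G_\ell$. The $G_\ell$-module $\mathfrak n$ is semisimple, so it is generated by $\mathfrak n^R$. Thus a vector in $T_\tau F$ killed by $\mathfrak n_m$ is killed by $\mathfrak n$, and it is zero by (6.1). $\square$

By this lemma and (5.2), we have $\mathcal H^0=U_{\mathbb C}\otimes\mathcal O_{\mathbb V_m}$. The exact sequence in the proof of (5.3)(1) shows that
$$H^1(\Lambda'_m,U_{\mathbb C})\otimes\mathcal O(B)\to H^1(K_m,\Theta_0)$$
is injective. So (A) says that $\xi_0$ vanishes on each $\Lambda'_m$, or equivalently on each $\Lambda_m$. This proves part (2).

**(6.4)** *Let $C$ be simplicial.* Then $U_{\mathbb Q}\cong k$, and each non-zero $m\in M$ has the form $u\mapsto\operatorname{Tr}(\beta u)$ with $\beta\in k^*$. Thus $S\setminus0$ lies in the interior of the dual cone, and condition (A) is empty.

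Let $\Theta'_0\subset\Theta_0$ be the module of vector fields tangent to the fibres over $B$. It corresponds to $\mathfrak w=U_{\mathbb C}\oplus V^+\subset\mathfrak p$. The exact sequence
$$0\to\Theta'_0\to\Theta_0\to O_0\otimes_{\mathcal O(B)}\Gamma(B,TF)\to0$$
identifies the classes satisfying (B) with the cokernel of
$$\Gamma(B,TF)\to H^1(\Delta,\Theta'_0).$$

The argument of (5.2)(1) applies to $\Theta'_0$ as well, and $H^0(\mathfrak n,\mathfrak w)=U_{\mathbb C}$. The groups $H^1(\Lambda,U_{\mathbb C})$ and $H^2(\Lambda,U_{\mathbb C})$ vanish: this follows from (6.1) if $d\ge2$, and $\Lambda$ is trivial if $d=1$. Hence $H^1(\Delta,\Theta'_0)$ consists of the $\Lambda$-invariant sections of the bundle with fibres
$$H^1(\mathfrak n,\mathfrak w)=\frac{\mathfrak n^*\otimes U_{\mathbb C}}{V^+}\ \oplus\ \operatorname{Ker}\Big(\mathfrak n^*\otimes V^+\to\textstyle\bigwedge^2\mathfrak n^*\otimes U_{\mathbb C}\Big).$$

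The bracket $\mathfrak n_i\times V_i^+\to U_{i,\mathbb C}$ is a perfect pairing. So for $d=1$ the first summand is zero, and the second is $\operatorname{Sym}^2\mathfrak n^*\otimes U_{\mathbb C}$.

Let $d\ge2$. By Dirichlet's unit theorem, a finite index group of units of $k$ maps onto a finite index subgroup of $\Lambda$. The same theorem shows that a monomial in $\varepsilon_1,\dots,\varepsilon_d$ is trivial on this group only if it is a power of the norm. The units act

* on $\mathfrak n_j^*\otimes U_{i,\mathbb C}$ by $(\varepsilon_i^2/\varepsilon_j)^a$, and
* on $\mathfrak n_j^*\otimes V_i^+$ by $(\varepsilon_i/\varepsilon_j)^a$.

Hence only the spaces $\mathfrak n_i^*\otimes V_i^+$ are invariant under the units. On them $\Lambda$ acts through a finite group, and thus trivially, by neatness.

For every $d$ we have obtained
$$H^1(\mathfrak n,\mathfrak w)^\Lambda=\bigoplus_{i=1}^d\operatorname{Sym}^2\mathfrak n_i^*\otimes U_{i,\mathbb C}.$$
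The map from $T_\tau F$ to this space is injective for each $\tau$, because $H^0(\mathfrak n,\mathfrak p)=U_{\mathbb C}$. Its cokernel is therefore a vector bundle of rank $d\binom{\nu+1}2-\dim F$. This proves part (1) and completes the proof of Theorem (3.1). $\square$

## 7 Siegel and Hilbert–Siegel modular varieties

**(7.1)** Let $G$ be obtained from $Sp_{2g}$ over $k$. The boundary has codimension $dg$. For a cusp of corank $r$, each $C_i$ is the cone of positive definite real symmetric $r\times r$ matrices. The corollary in (3.3) immediately gives the following result, whose case $g=1$ is the theorem of Freitag and Kiehl.

**Corollary:** *If $k\ne\mathbb Q$ and $dg\ge3$, then all points of $X^*$ are rigid, for every neat $\Gamma$.*

Now let $k=\mathbb Q$, and let $\mathcal A_g(n)^*$ be the Satake compactification for the principal congruence subgroup $\Gamma_g(n)$. This group is neat for $n\ge3$.

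**Proposition:** *Let $g\ge3$ and $n\ge3$. The non-rigid points of $\mathcal A_g(n)^*$ are exactly the boundary points of corank at least two. Along the strata of corank two, $\mathcal T^1$ is a vector bundle of rank*
$$2\dim S_4(\Gamma(n))=\frac{n^2(n-2)}4\prod_{p\mid n}(1-p^{-2}).$$

**Proof:** We have $t(F)=0$ for $r=1$ by (3.3), and for $r\ge3$ by Theorem (3.1)(3).

For $r=2$ the cone is a Lorentz cone, with $\Lambda=\Gamma(n)\subset SL_2(\mathbb Z)$ and $U_{\mathbb C}=\operatorname{Sym}^2\mathbb C^2$. The Eichler–Shimura isomorphism [Sh, Ch. 8] identifies the parabolic cohomology with
$$S_4(\Gamma(n))\oplus\overline{S_4(\Gamma(n))}.$$
The group $\Gamma(n)$ has index $\mu=\frac{n^3}2\prod_{p\mid n}(1-p^{-2})$ in $PSL_2(\mathbb Z)$, and it has $\mu/n$ cusps. Hence
$$\dim S_4(\Gamma(n))=\frac\mu4-\frac\mu{2n}>0.$$
The closures of the corank two strata cover all points of corank at least two, so (3.2) finishes the proof. $\square$

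**(7.2)** For $n\le2$ the group is not neat, but we can descend from level four.

**Proposition:** *If $g\ge4$ and $n\in\{1,2\}$, then all points of $\mathcal A_g(n)^*$ are rigid.*

**Proof:** Put $X^*=\mathcal A_g(4)^*$ and $H=\Gamma_g(n)/\pm\Gamma_g(4)$, so that $\mathcal A_g(n)^*=X^*/H$.

*Step 1.* Suppose an element other than $\pm1$ fixes a point of $D$. It acts on the tangent space with eigenvalues $\zeta_i\zeta_j$ for $1\leq i\le j\leq g$, where the $\zeta_i$ are neither all $1$ nor all $-1$. At least $g-1$ of these products differ from $1$. If all $\zeta_i=\pm1$, take the pairs with opposite signs. If $\zeta_1\ne\pm1$, take for each $j$ either $\zeta_1\zeta_j$ or, when this equals $1$, the product $\zeta_j^2$.

So $H$ acts freely outside a subset of $X$ of codimension at least three. Removing this subset from the smooth variety $X$ does not change $R^1\iota_*$ of a vector bundle. By (2.1) and (2.2), the stalk of $\mathcal T^1_{X^*/H}$ at the image of $x$ is
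$$\{\xi\in(R^1\pi_*\Theta)_x^{H_x}\ \mid\ \xi(f)=0\text{ for all }f\in\mathcal O_{X^*,x}^{H_x}\}.$$
In particular, it vanishes for $x\in X$.

*Step 2.* As in (3.2), it now suffices to show that such a germ $\xi$ is zero if it is supported on the boundary stratum $X_F$ through $x$.

By (5.4), $\xi$ is constant. The map $f\mapsto\xi_0(f)$ is a derivation from $\mathcal O_{B,x}$ to the germs of $H^1(\Delta,O_0)$. The latter module is torsion free, being an extension of a submodule of the sections of $\mathfrak n^*$ by $H^1(\Lambda,\mathbb C)\otimes\mathcal O_{B,x}$.

This derivation vanishes on $\mathcal O_{B,x}^{H_x}$, over which $\mathcal O_{B,x}$ is finite. Hence it vanishes identically. So condition (B) holds, and $\xi\in(\mathcal T^1_{F,x})^{H_x}$.

*Step 3.* This module is zero unless $F$ has corank two. In that case $H_x$ contains the image of $\Gamma(n)\subset SL_2(\mathbb Z)$, which acts trivially on $B$. The $\Gamma(n)$-invariants in $H^1_{\rm par}(\Gamma(4),\operatorname{Sym}^2\mathbb C^2)$ are $S_4(\Gamma(n))\oplus\overline{S_4(\Gamma(n))}$, and this space is zero for $n\le2$. $\square$

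**(7.3)** Finally, the classes coming from cusp forms can be realized geometrically, and to all orders. The construction works for every Lorentz cone.

**Proposition:** *Let $C$ be a Lorentz cone and $x\in X_F$. Each element of $H^1_{\rm par}(\Lambda,U_{\mathbb C})\subset\mathcal T^1_{X^*,x}$ is tangent to a formal deformation of $(X^*,x)$ over $\mathbb C[[s]]$.*

**Proof:** Represent the class by a cocycle $c$, and let $\gamma\in\Delta$ act on $\mathbb V\times T_\Sigma$ by $\exp(s\,c(\gamma))\circ\gamma$. Over $\mathbb C[s]/s^p$, this defines compatible deformations $Y^{(p)}$ of a neighbourhood of $\pi^{-1}(B)$. It also defines deformations $Y_j^{(p)}$ of the spaces $Y_j$.

Since $c$ is parabolic, we have $\ell(c(\gamma))=0$ for all $\ell\in S$ and $\gamma\in\Delta_\ell$. So the action of $\Delta_\ell$ on $O_\ell$ is unchanged, and (4.2) gives
$$H^0(Y_j^{(p)},\mathcal O)=\prod_{\ell\in S_j/\Lambda}O_\ell^{\Delta_\ell}\otimes\mathbb C[s]/s^p .$$
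Thus every function on $Y_j^{(p)}$ lifts to $Y_j^{(p+1)}$.

The obstruction to lifting a function from $Y^{(p)}$ to $Y^{(p+1)}$ is a section of $R^1\pi_*\mathcal O$. It vanishes on every $Y_j$, so it is zero by (4.3)(i). Therefore the sequences
$$0\to\mathcal O_{X^*}\xrightarrow{\ s^p\ }\pi_*\mathcal O_{Y^{(p+1)}}\to\pi_*\mathcal O_{Y^{(p)}}\to0$$
are exact at $x$. It follows that the $\pi_*\mathcal O_{Y^{(p)}}$ are flat deformations of $(X^*,x)$; cf. [Wa]. By construction, their first order term is the class of $c$. $\square$
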